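\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\D{\operatorname{D}}
\def\Hilb{\operatorname{Hilb}}
\def\unim{\operatorname{Unim}}
\def\cones{\operatorname{Cones}}
\def\odd{\operatorname{odd}}
\def\Lat{\mathsf{L}}
\def\e{\mathbf{e}}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title[Short chains in the poset of rational cones]{Short chains and short paths\\ in the poset of rational cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gubeladze and Micha\l ek ordered the rational cones in $\RR^d$ by adjoining one monoid generator at a time, and proved that this gives the inclusion order for $d=3$. We prove a quantitative form of their theorem in all dimensions. If $C\subset D$ are each generated by at most $n$ integer vectors with entries bounded by $M$, then $D$ is reached from $C$ in at most $2^{(\log M)^{c(d,n)}}$ steps, each of height 1 over a single facet. The same bound holds for the generators of the intermediate cones. When steps in both directions are allowed and $d\ge3$, any two $d$-cones are at most $7$ steps apart. The number $7$ is optimal for $d\ge11$.
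\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

An inclusion of rational cones is an \emph{elementary extension} if the monoid of lattice points of the larger cone is obtained from that of the smaller one by adjoining one element. These extensions generate the poset $\cones(d)$ of Gubeladze and Micha\l ek \cite{GM}. They conjectured that its order is the inclusion order, and proved this for $d=3$ \cite[Conjecture 2.6, Theorem 3.2]{GM}, without estimating the number of steps. For general $d$ they joined any two $d$-cones by $O(d^2)$ elementary extensions and descents \cite[Theorem 4.1]{GM}. The survey \cite{Survey} records no further case of the conjecture. A continuous analogue is proved in \cite{Pyramidal} for 3-polytopes, and in weaker forms in higher dimensions.

This paper is about the number of steps. In every dimension we factor an inclusion of cones into extensions of height 1 over single facets. For a fixed number of generators, both the length of the chain and the size of the vectors in it are quasi-polynomial in the size of the given generators (Theorem \ref{main}). In particular, the conjecture holds. Polynomially many steps can be necessary (Example \ref{lower}), and we do not know whether polynomially many always suffice. The chain is constructed in Section \ref{Construction} and estimated in Section \ref{Estimates}. In Section \ref{Diameter} we replace the bound $O(d^2)$ by the constant $7$, which is optimal for $d\ge11$, and we show that the whole poset has diameter $d+O(1)$ (Theorem \ref{diameter}).

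Two ingredients come from earlier work. Rotation of hyperplanes about faces of codimension 2, together with induction through corner cones, is used in \cite{Pyramidal}. The congruence that trades an odd number for a power of 2 times a much smaller number is due to Bruns and von Thaden \cite[Lemma 2.3]{BvT}, who used it to triangulate cones by short vectors.

\subsection{Cones}
Our notation follows \cite{GM}; for background see \cite[Chapters 1, 2]{Kripo}. Cones are rational, polyhedral, and contain no line. A \emph{$k$-cone} is a cone of dimension $k$. We write $\Lat(X)=X\cap\ZZ^d$. The indecomposable elements of $\Lat(C)$ form the \emph{Hilbert basis} $\Hilb(C)$. It contains the \emph{extremal generators}, i.e., the primitive lattice vectors on the edges of $C$. A cone is \emph{unimodular} if it is generated by part of a basis of $\ZZ^d$. Every cone contains a unimodular cone of the same dimension.

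A \emph{form} is a nonzero linear function on $\RR^d$ with integer coefficients. Logarithms are to base 2, and $\odd(h)$ is the largest odd divisor of a positive integer $h$.

\section{The poset $\cones(d)$}\label{Poset}

\subsection{Elementary extensions}
A pair of cones $C\subsetneq D$ is an elementary extension if $\Lat(D)=\Lat(C)+\ZZ_+y$ for some $y$. The passage from $D$ to $C$ is then an \emph{elementary descent}.

\begin{lemma}\label{elementary}
In this situation $y$ is an extremal generator of $D$, and it is the only element of $\Hilb(D)$ outside $C$. The other extremal generators of $D$ are extremal generators of $C$.
\end{lemma}

\begin{proof}
An element of $\Hilb(D)\setminus C$ has the form $x+ky$ with $x\in\Lat(C)$ and $k\ge1$, so it equals $y$. Some extremal generator of $D$ lies outside $C$, and it must be $y$. The others lie in $C$, where they remain extremal.
\end{proof}

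\subsection{Root extensions}
We call $C\subset D$ a \emph{root extension} if there are a form $u$ and a vector $y\in\ZZ^d$ with
$$
u(y)=1,\qquad C=D\cap\{u\le0\},\qquad D=C+\RR_+y.
$$
Such an extension is elementary. Indeed, let $x\in\Lat(D)\setminus C$ and write $x=x'+ty$ with $x'\in C$. Then $t\ge u(x)>0$, so $x-u(x)y\in\Lat(C)$.

If $\dim C<\dim D$, a root extension is a unimodular extension in the sense of \cite{GM}. Otherwise $y$ sees exactly one facet of $C$ and is at lattice distance 1 from it; in toric language, $y$ is a Demazure root. So these are special cases of the height 1 extensions of \cite[Section 2.2]{GM}.

\subsection{The length of chains}

\begin{theorem}\label{main}
For all natural numbers $d$ and $n$ there is a constant $c=c(d,n)$ with the following property. Let $M\ge4$, and let $C\subset D$ be cones in $\RR^d$, each generated by at most $n$ vectors from $\ZZ^d\cap[-M,M]^d$. Put $N=2^{(\log M)^c}$. Then there is a chain of root extensions
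$$
C=C_0\subset C_1\subset\dots\subset C_k=D,\qquad k\le N,
$$
in which every cone is generated by vectors from $\ZZ^d\cap[-N,N]^d$.
\end{theorem}

For $d=3$ the exponent does not depend on $n$ (Remark \ref{dim-3}).

The bound on the generators has a consequence for the filtration of \cite[Section 2.3]{GM}, which starts at the poset of normal polytopes. There $\cones^{(h)}(d)$ consists of the cones whose Hilbert bases lie in $\RR^{d-1}\times(0,h]$, ordered by chains of elementary extensions that stay in this set. For a polytope $P\subset\RR^{d-1}$ put $C(P)=\RR_+(P\times\{1\})$.

\begin{corollary}
Let $P\subset Q\subset[-M,M]^{d-1}$ be lattice polytopes with at most $n$ vertices each, and let $M$ and $N$ be as in Theorem \ref{main}. Then $C(P)\le C(Q)$ in $\cones^{(h)}(d)$ for every $h\ge dN$.
\end{corollary}

\begin{proof}
A Hilbert basis element of $C_i$ is a combination of at most $d$ extremal generators with coefficients in $[0,1]$.
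\end{proof}

\begin{example}\label{lower}
An element of $\Hilb(D)$ is indecomposable in every subcone containing it. By Lemma \ref{elementary}, a chain of elementary extensions from $C$ to $D$ therefore has at least $\#(\Hilb(D)\setminus C)$ steps. Take $C=0$ and let $D$ be generated by $\e_d$ and $\e_d+M\e_i$, $i<d$. Then at least $\binom{M+d-1}{d-1}$ steps are needed.
\end{example}

\begin{question}
Does Theorem \ref{main} hold with $N=M^{c}$, where $c$ depends only on $d$?
\end{question}

For triangulations of simplicial cones, the quasi-polynomial bound of \cite{BvT} was made polynomial in \cite{vT}.

\section{Cones in $\RR^d$}\label{Construction}

We cut the region between two cones by hyperplanes in such a way that the number of inequalities describing a piece never increases. The choice of the hyperplanes is governed by several nested Euclidean algorithms.

\subsection{Systems and splits}
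A \emph{system} is a tuple of forms $X=(u;w_1,\dots,w_m)$ with $m\ge1$. It \emph{describes} a pair of $d$-cones $E\subset E'$ if
\begin{equation}\label{describe}
\begin{gathered}
w_1,\dots,w_m\ge0\ \text{ on }E',\qquad E=E'\cap\{u\le0\},\\
\{u\ge0,\ w_1\ge0,\dots,w_m\ge0\}\subset E'.
\end{gathered}
\end{equation}
This is unaffected by rescaling the forms by positive factors. The system is \emph{active} if there is $x\in\RR^d$ with $u(x)=0$ and $w_i(x)>0$ for all $i$. Such an $x$ can then be chosen in $\ZZ^d$.

Let $X$ be active and let $\gamma$ be a positive integer. The \emph{split} of $X$ at the index $i$ with coefficient $\gamma$ consists of the two tuples
$$
X'=(u;\ w_1,\dots,w_i-\gamma u,\dots,w_m),\qquad X''=(\gamma u-w_i;\ w_1,\dots,w_m).
$$
Both are systems, since $w_i-\gamma u$ does not vanish at $x$. We call $X'$ the \emph{remainder} and $X''$ the \emph{offshoot}.

\begin{lemma}\label{split}
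Let $X$ describe $E\subset E'$.
\begin{enumerate}[\rm(a)]
\item If $X$ is not active, then $E=E'$.
\item If some $y\in\ZZ^d$ satisfies $u(y)=1$ and $w_i(y)=0$ for all $i$, then $E\subset E'$ is a root extension.
\item For a split as above, put $E''=E'\cap\{\gamma u-w_i\le0\}$. Then $X'$ describes $E\subset E''$ and $X''$ describes $E''\subset E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $E\ne E'$, then $u$ takes both signs on $E'$, because $\dim E=d$. So $u$ vanishes at an interior point of $E'$, where all $w_i$ are positive.

(b) By \eqref{describe} we have $y\in E'$, and $x-u(x)y\in E$ for every $x\in E'$ with $u(x)>0$.

(c) On $E$ we have $w_i\ge0\ge\gamma u$, so $E\subset E''$. The first two conditions in \eqref{describe} follow for both pairs. If all forms of $X'$ are nonnegative at a point, then $w_i\ge\gamma u\ge0$ there, so the point is in $E'$ and hence in $E''$. If all forms of $X''$ are nonnegative at a point, then $\gamma u\ge w_i\ge0$ there, so the point is in $E'$.
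\end{proof}

\subsection{Frames}
An ordered partition $(I_1,\dots,I_s)$ of $\{1,\dots,m\}$ into nonempty sets is \emph{admissible} for $X$ if there are $z_1,\dots,z_s\in\ZZ^d$ with
\begin{equation}\label{admissible}
u(z_j)=0,\qquad w_i(z_j)\ge1\ \ (i\in I_j),\qquad w_i(z_j)=0\ \ (i\in I_{j+1}\cup\dots\cup I_s).
\end{equation}
Its \emph{type} is $(\#I_1,\dots,\#I_s)$. There are $2^{m-1}$ types, and we order them lexicographically.

A system with an admissible partition is active: take $x=\sum_j t^{s-j}z_j$ with $t\gg0$. Conversely, the partition with one block is admissible for every active system.

If $w_i(z_j)$ has the same value $h_j$ for all $i\in I_j$, for each $j$, then we call the partition together with the vectors $z_j$ a \emph{frame}, with \emph{heights} $h_1,\dots,h_s$. Any solution of \eqref{admissible} becomes a frame after rescaling: put $h_j=\prod_{i\in I_j}w_i(z_j)$ and multiply $w_i$, for $i\in I_j$, by $h_j/w_i(z_j)$.

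\subsection{Division}
Ordinary division with remainder may lower a height by only 1. The next lemma is a faster substitute. The choice of $\rho$ in its proof is that of \cite[Lemma 2.3]{BvT}.

\begin{lemma}\label{division}
Let $h\ge1$ and $r$ be integers. There are pairs of positive integers $(\rho_1,q_1),\dots,(\rho_k,q_k)$, with $0\le k\le1+\log h$, such that the sums $\sigma_t=\rho_{t+1}+\dots+\rho_k$ satisfy
$$
\sigma_0\equiv r\pmod h,\qquad \sigma_0\le2h^2,\qquad h\mid q_t\sigma_t\quad(1\le t\le k),
$$
and each of the numbers $h'=q_t\rho_t$ satisfies one of the conditions:
\begin{enumerate}[\rm(i)]
\item $h'=h/2$;
\item $\odd(h')<\odd(h)/2$ and $h'<h\cdot\odd(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=2^ag$ with $g$ odd. If $g\mid r$, put $\rho=0$. Otherwise write the least positive residue of $-r$ modulo $g$ as $2^ef$ with $f$ odd, and put $\rho=2^e(g-f)$. Then $\rho\equiv r\pmod g$ and $0<\rho<g^2$. Moreover, $\odd(\rho)<g/2$ because $g-f$ is even. In this case the list starts with $(\rho,2^a)$, which satisfies (ii).

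In both cases $r-\rho\equiv g\beta\pmod h$ for some $0\le\beta<2^a$. For each term $2^b$ in the binary expansion of $\beta$, in increasing order, append the pair $(2^bg,\,2^{a-b-1})$, which satisfies (i). The first entries of all appended pairs are divisible by $g$, and those following $2^bg$ are divisible by $2^{b+1}g$. Hence $h\mid q_t\sigma_t$ for all $t$. Finally, $\sigma_0=\rho+g\beta\le2h^2$.
\end{proof}

\subsection{Rounds}\label{Rounds}
Let $X$ be a framed system. A \emph{round} on $X$ is the following sequence of splits, each applied to the remainder of the previous one. We keep the names $w_i$ for the current forms. They change only by multiples of $u$, so every remainder has the same frame and is active.

First divide $u$ by the greatest common divisor of its coefficients. Then perform the \emph{stages} $j=s,s-1,\dots,1$. At the start of stage $j$ choose $y\in\ZZ^d$ with
\begin{equation}\label{start}
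u(y)=1,\qquad w_i(y)=0\quad(i\in I_{j+1}\cup\dots\cup I_s).
\end{equation}
For $j=s$ this is possible since $u$ is primitive. For $j<s$ the previous stage will provide such a vector. Put $z=z_j$, $h=h_j$, and $r=\min_{i\in I_j}w_i(y)$.

\medskip\noindent\emph{Step A.} For each $i\in I_j$ with $w_i(y)>r$, split at $i$ with coefficient $w_i(y)-r$. Afterwards $w_i(y)=r$ for all $i\in I_j$.

\medskip\noindent\emph{Step B.} Apply Lemma \ref{division} to $h$ and $r$. Replace $y$ by $y+\frac{\sigma_0-r}{h}z$. This preserves \eqref{start}, and now $w_i(y)=\sigma_0$ for $i\in I_j$. Perform the \emph{passes} $t=1,\dots,k$: in pass $t$, split at every $i\in I_j$ in turn, with coefficient $\rho_t$. After pass $t$ we have $w_i(y)=\sigma_t$ for all $i\in I_j$.

\medskip Since $\sigma_k=0$, at the end of stage $j$ the forms with indices in $I_j\cup\dots\cup I_s$ vanish at $y$. So the next stage can start, and the last remainder of the round satisfies the hypothesis of Lemma \ref{split}(b).

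An offshoot is \emph{principal} if it comes from the first split of a pass.

\begin{lemma}\label{offshoots}
\begin{enumerate}[\rm(a)]
\item The principal offshoot of pass $t$ in stage $j$ has a frame with the same partition as $X$ and with heights
$$
h_1,\ \dots,\ h_{j-1},\ q_t\rho_t,\ h_jh_{j+1},\ \dots,\ h_jh_s.
$$
\item An active offshoot that is not principal has an admissible partition of smaller type than $(I_1,\dots,I_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a split at $i\in I_j$ with coefficient $\gamma$. Its offshoot is $(u'';w_1,\dots,w_m)$, where $u''=\gamma u-w_i$ and the forms are those just before the split. With the current $y$, define a lattice vector by
$$
p=hy-rz\quad\text{in Step A},\qquad p=q_ty-\frac{q_t\sigma_t}{h}z\quad\text{in pass }t.
$$
The forms with indices in $I_{j+1}\cup\dots\cup I_s$ vanish at $p$. Let $l\in I_j$. In Step A we have $w_l(p)=h(w_l(y)-r)\ge0$. In pass $t$ we have $w_l(p)=0$ if $l$ has already been treated in this pass, and $w_l(p)=q_t\rho_t$ otherwise. In both cases $w_i(p)=\gamma u(p)>0$. Thus $u''$ vanishes at $p$. It also vanishes at $z_1,\dots,z_{j-1}$, and $u''(z)=-h$.

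(a) Here $w_l(p)=q_t\rho_t$ for all $l\in I_j$. The required frame consists of $z_1,\dots,z_{j-1}$, $p$, and the vectors $hz_\nu+u''(z_\nu)z$ for $\nu>j$.

(b) The set $J=\{l\in I_j: w_l(p)>0\}$ contains $i$ and differs from $I_j$. Put $R=(I_j\setminus J)\cup I_{j+1}\cup\dots\cup I_s$, and let $x\in\ZZ^d$ witness that the offshoot is active. The vectors $z_1,\dots,z_{j-1},p,x$ show that $(I_1,\dots,I_{j-1},J,R)$ is admissible.
\end{proof}

We now attach a rooted tree of framed systems to an active system $X$. The root is $X$, rescaled and framed with the one-block partition. The children of a vertex are the active offshoots of a round on it. Principal offshoots receive the frames from Lemma \ref{offshoots}(a). The others are rescaled and framed with the partitions from Lemma \ref{offshoots}(b).

\begin{proposition}\label{tree}
The tree is finite. If $X$ describes $E\subset E'$, then $E$ and $E'$ are joined by a chain of root extensions with one step for each vertex of the tree. Every cone in the chain is cut out of $E'$ by inequalities given by forms of $X$ or of the offshoots.
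\end{proposition}

\begin{proof}
Each vertex has finitely many children. In passing to a child, either the type decreases, or it stays the same and $(\odd(h_1),h_1,\dots,\odd(h_s),h_s)$ decreases lexicographically, by Lemmas \ref{division} and \ref{offshoots}. So there is no infinite branch and the tree is finite. The remaining claims follow by applying Lemma \ref{split}(c) to every split, Lemma \ref{split}(a) to the inactive offshoots, and Lemma \ref{split}(b) to the last remainder of each round.
\end{proof}

\section{Estimates}\label{Estimates}

Until the proof of Theorem \ref{main}, implied constants depend only on $m$ and $d$. A direct estimate would let the number of digits of the forms grow by a constant factor in every round, which is too much. We will see that, as long as the partition is unchanged, suitable lattice invariants grow only additively.

\subsection{Covolumes}
For a tuple $S$ of at most $m+1$ forms, let $\Lambda_S=\{(f(x))_{f\in S}:x\in\ZZ^d\}$. This is a lattice of integer vectors. Let $\ell(S)\ge0$ be the logarithm of its Euclidean covolume in its linear span.

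We use two standard facts. A Euclidean lattice of rank $k$ has a basis, called \emph{reduced}, whose product of lengths is at most $2^{k(k-1)/4}$ times the covolume \cite[Section 6.2]{Schrijver}. If an integer system $Ax\le b$ in $k$ variables has an integer solution, then it has one with entries at most $(k+1)\Delta$ in absolute value, where $\Delta$ bounds the absolute values of the minors of $[A\,|\,b]$ \cite[Theorem 17.1]{Schrijver}.

\begin{lemma}\label{covolume}
All tuples below consist of at most $m+1$ forms.
\begin{enumerate}[\rm(a)]
\item Impose on $x\in\ZZ^d$ some of the conditions $f(x)=0$, $f(x)=1$, $f(x)\ge1$, with $f\in S$. If they have a solution, then they have one with $|f(x)|\le2^{O(1+\ell(S))}$ for all $f\in S$.
\item If the forms of $S'$ are linear combinations of those of $S$ with coefficients of absolute value at most $B$, where $B\ge2$, then $\ell(S')\le\ell(S)+O(\log B)$.
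\item Let $W^\circ$ be obtained from $W$ by subtracting multiples of $u$ from its members. If $W^\circ$ vanishes at some $y\in\ZZ^d$ with $u(y)=1$, then $\ell(u,W^\circ)\le\ell(u,W)$.
\item If $W$ vanishes at $z\in\ZZ^d$ and $u(z)\ne0$, then $\ell(u,W)\le\ell(W)+\log|u(z)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a reduced basis of $\Lambda_S$. Its vectors have length at least 1, so the product of the lengths of any of them is $O(2^{\ell(S)})$. For (a), write the conditions in this basis and use the second fact above. For (b), the images of the basis vectors generate $\Lambda_{S'}$. Apply Hadamard's inequality to a maximal independent subset of these images.

(c) Let $\Lambda_0$ be the set of vectors in $\Lambda_{(u,W)}$ with first coordinate $0$. The lattice $\Lambda_{(u,W^\circ)}$ is the orthogonal sum of $\Lambda_0$ and $\ZZ(1,0,\dots,0)$, so it has the covolume of $\Lambda_0$. The lattice $\Lambda_{(u,W)}$ is generated by $\Lambda_0$ and one vector with first coordinate 1. That vector is at distance at least 1 from the span of $\Lambda_0$.

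(d) Forgetting the first coordinate maps $\Lambda_{(u,W)}$ onto $\Lambda_W$, with kernel $\ZZ(g,0,\dots,0)$ for a positive divisor $g$ of $u(z)$. Hence $\ell(u,W)=\ell(W)+\log g$.
\end{proof}

\subsection{One round}
For a framed system put
$$
W_j=(w_i)_{i\in I_j\cup\dots\cup I_s},\qquad L_j=\ell(u,W_j),\qquad L_{s+1}=0,\qquad H=2+\log\max_jh_j.
$$
We call $L=L_1+H$ its \emph{size}. By Lemma \ref{covolume}(b), $L_\nu\le L_j+O(1)$ for $\nu\ge j$. A round has at most $mH$ splits.

Whenever a system $S$ with an admissible partition has to be framed, we choose the vectors in \eqref{admissible} by Lemma \ref{covolume}(a). The heights and the rescaling factors are then at most $2^{O(1+\ell(S))}$. By Lemma \ref{covolume}(b), the resulting framed system has size
\begin{equation}\label{framing}
O(1+\ell(S)).
\end{equation}
Similarly, at the start of stage $j$ we choose the solution $y$ of \eqref{start} by applying Lemma \ref{covolume}(a) to the current tuple $(u,W_j)$.

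\begin{lemma}\label{one-round}
Let $L_j$, $H$, and $L$ refer to a framed system at the start of a round.
\begin{enumerate}[\rm(a)]
\item For $i\in I_j$, the sum of the coefficients of all splits at $i$ is at most $2^{O(L_j+H)}$.
\item The invariants $L_j''$ of a principal offshoot satisfy
$$
L_j''\le L_j+O(L_{j+1}+H),\qquad j=1,\dots,s.
$$
\item Every other child has size $O(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Making $u$ primitive raises each $L_j$ by at most $O(1)$, so we may assume that $u$ is primitive.

(a) We use descending induction on $j$. By the induction hypothesis and Lemma \ref{covolume}(b), at the start of stage $j$ the current forms satisfy $\ell(u,W_j)=O(L_j+H)$. So the chosen $y$ has $|w_i(y)|\le2^{O(L_j+H)}$ for $i\in I_j$. The sum in question is $w_i(y)-r+\sigma_0$, and $\sigma_0\le2h_j^2$.

(b) Let the offshoot arise in pass $t$ of stage $\nu$, and let $u''$ be its first form. Write $W_j^\circ$ for the tuple $W_j$ at the end of stage $j$. By Lemma \ref{covolume}(c),
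\begin{equation}\label{no-loss}
\ell(u,W_j^\circ)\le L_j.
\end{equation}
There are three cases.

If $j<\nu$, then by (a) the forms defining $L_j''$ are combinations of the initial forms $(u,W_j)$ with coefficients at most $2^{O(L_\nu+H)}$ in absolute value. Lemma \ref{covolume}(b) gives $L_j''\le L_j+O(L_\nu+H)\le L_j+O(L_{j+1}+H)$.

If $j=\nu$, then the forms of the offshoot with indices $l\in I_j$ are $w_l^\circ+\sigma_{t-1}u$, and those with indices in the later blocks are $w_l^\circ$. Also $u''=-w_i^\circ-\sigma_tu$ for some $i\in I_j$. These are combinations of $(u,W_j^\circ)$ with coefficients at most $2h_j^2$ in absolute value. So \eqref{no-loss} gives $L_j''\le L_j+O(H)$.

If $j>\nu$, then $L_j''=\ell(u'',W_j^\circ)$. The forms in $W_j^\circ$ vanish at $z_\nu$, and $u''(z_\nu)=-h_\nu$. Lemma \ref{covolume}(d,b) and \eqref{no-loss} give $L_j''\le\ell(W_j^\circ)+\log h_\nu\le L_j+O(H)$.

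(c) By (a) and Lemma \ref{covolume}(b), every offshoot $S$ has $\ell(S)=O(L)$. Now use \eqref{framing}.
\end{proof}

\subsection{Runs}
A \emph{run} is a sequence of vertices of the tree, each a principal offshoot of the preceding one.

\begin{lemma}\label{run}
If a run starts with a system of size $L$, then its length and the sizes of all its members are at most $L^{O(1)}$.
\end{lemma}

\begin{proof}
Let $n_j$ be the number of steps of the run that come from stage $j$. Let $a_j$ be the maximum of $\log h_j$ along the run. Put
$$
T_j=L+\sum_{\nu<j}n_\nu a_\nu .
$$
By Lemma \ref{offshoots}(a), a step from a stage $\nu>j$ does not change $h_j$, and a step from a stage $\nu<j$ multiplies it by $h_\nu$. Thus $T_j$ bounds the initial value of $\log h_j$ plus all increases due to other stages. The same holds for $\log\odd(h_j)$.

A step from stage $j$ is of kind (i) or (ii) in Lemma \ref{division}. Kind (i) preserves $\odd(h_j)$, and kind (ii) at least halves it. So $\log\odd(h_j)\le T_j$ throughout, and there are at most $T_j$ steps of kind (ii). Each of them raises $\log h_j$ by at most $T_j$. Each step of kind (i) lowers $\log h_j$ by 1. Therefore
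$$
a_j\le T_j+T_j^2,\qquad n_j\le2T_j+T_j^2.
$$
Since $L\ge2$, induction on $j$ shows that all $a_j$ and $n_j$ are at most $L^{O(1)}$. This bounds the length of the run and the values of $H$ along it.

Let $\bar L_j$ be the maximum of $L_j$ along the run. Summing Lemma \ref{one-round}(b) over the steps gives $\bar L_j\le L^{O(1)}(1+\bar L_{j+1})$. As $\bar L_{s+1}=0$, we get $\bar L_1\le L^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Implied constants now depend on $d$ and $n$.

Suppose $\dim C<\dim D$, and let $x$ be one of the given generators of $D$ outside the span of $C$. Choose a form $u$ that vanishes on $C$, is positive at $x$, and maps $\Lat(\RR C+\RR x)$ onto $\ZZ$. There is a lattice vector $y=x/u(x)+\sum_it_ix_i$, where the $x_i$ are the generators of $C$ and $t_i\in\RR$. Subtracting integer multiples of the $x_i$, we may assume $0\le t_i<1$. Then $C\subset C+\RR_+y$ is a root extension inside $D$, and $y$ has entries $O(M)$. After at most $d$ such steps we have $\dim C=\dim D$.

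The lattice $\Lat(\RR D)$ has covolume $M^{O(1)}$, so it has a basis with entries $M^{O(1)}$. Forms on it extend to $\ZZ^d$. Passing to this basis and replacing $M$ by $M^{O(1)}$, we may assume that $C$ and $D$ are $d$-cones.

Each of the two cones has $O(1)$ facets, given by forms with coefficients $M^{O(1)}$. Impose the facet inequalities of $C$ on $D$ one at a time. This factors $C\subset D$ into $O(1)$ pairs $E\subsetneq E'$ with $E=E'\cap\{u\le0\}$. Such a pair is described by the active system $X$ consisting of $u$ and the facet forms of $E'$. Here $m=O(1)$ and $\ell(X)=O(\log M)$.

Consider the tree of $X$. By \eqref{framing}, its root has size $O(\log M)$. The type decreases at every step that is not principal, so a branch consists of at most $2^{m-1}$ runs. By Lemmas \ref{run} and \ref{one-round}(c), there is $K=(\log M)^{O(1)}$ that bounds the depth of the tree and the sizes of all its vertices. A vertex has at most $mK$ children. Hence there are at most $(mK+1)^K$ vertices, and by Proposition \ref{tree} this bounds the length of the chain from $E$ to $E'$.

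By Lemma \ref{one-round}(a) and the bound on the rescaling factors, each round multiplies the largest coefficient of the forms by at most $2^{O(K)}$. So all forms that occur have coefficients at most $2^{O(K^2)}M^{O(1)}$. By Proposition \ref{tree} and Cramer's rule, a bound of the same shape holds for the extremal generators of all cones in the chain. Since $\log M\ge2$, all these bounds are at most $2^{(\log M)^c}$ for a suitable $c=c(d,n)$.
\end{proof}

\begin{remark}\label{dim-3}
For $d=3$ the exponent is an absolute constant. Indeed, we may assume $n\le(2M+1)^3$. The reduction above then produces $M^{O(1)}$ pairs $E\subsetneq E'$ with facet forms of size $M^{O(1)}$, where the implied constants are absolute. In dimension at most 2 they already have $m\le2$. In dimension 3, list the extremal generators $p_0,\dots,p_k$ of $E'\cap\{u\ge0\}$ in cyclic order, with $u(p_0)=u(p_1)=0$. Adjoin $p_2,\dots,p_k$ to $E$ one at a time. Each step attaches a simplicial cone along a facet, so it is described by a system with $m=2$ and coefficients $M^{O(1)}$.
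\end{remark}

\section{Diameter}\label{Diameter}

A \emph{path} is a sequence of cones in which each step is an elementary extension or descent. For a set $\mathcal X$ of cones, $\D(\mathcal X)$ is the diameter of $\mathcal X$ with respect to paths inside $\mathcal X$. Let $\cones(d)^{\mathrm o}$ be the set of $d$-cones in $\RR^d$, and $\unim(d)^{\mathrm o}$ the set of unimodular ones. The bounds in \cite[Theorem 4.1]{GM} for the three diameters below are $O(d^2)$, $O(d)$, and $O(d^2)$, respectively.

\begin{theorem}\label{diameter}
For $d\ge3$ we have:
\begin{enumerate}[\rm(a)]
\item $\D(\cones(d)^{\mathrm o})\le7$, with equality for $d\ge11$;
\item $d\le\D(\cones(d))\le d+5$;
\item $d\le\D(\unim(d)^{\mathrm o})\le6d+O(1)$.
\end{enumerate}
\end{theorem}

We say that a $d$-cone $E$ has the \emph{oriented facet} $(F,u)$ if the form $u$ is nonnegative on $E$ and $F=E\cap\ker u$ is a facet. Part (a) of the next lemma is the construction from the proof of \cite[Theorem 4.1(c,d)]{GM}.

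\begin{lemma}\label{facets}
Let $d\ge2$.
\begin{enumerate}[\rm(a)]
\item Two $d$-cones $E_1,E_2$ with a common oriented facet $(F,u)$ are contained in a root extension $P=F+\RR_+y$ of $F$. Each inclusion $E_i\subset P$ is an equality or an elementary extension.
\item For every $d$-cone $C$ there is a nonempty open convex set $U$ of linear functions, stable under positive scaling, with the following properties. For every form $u\in U$, the hyperplane $\ker u$ meets the interior of $C$. For every $(d-1)$-cone $F\subset C\cap\ker u$, there is an elementary descent from $C$ to a $d$-cone with the oriented facet $(F,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $u$ primitive, $y_0\in\ZZ^d$ with $u(y_0)=1$, and a lattice point $x$ in the relative interior of $F$. Put $y=y_0-kx$. For a generator $v\notin F$ of $E_i$, the vector $v-u(v)y=(v-u(v)y_0)+ku(v)x$ lies in $F$ for $k\gg0$. So $E_i\subset P$ for large $k$. Then $\Lat(P)=\Lat(F)+\ZZ_+y=\Lat(E_i)+\ZZ_+y$.

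(b) Fix an extremal generator $v$ of $C$. Let $U$ consist of the linear functions that are negative at $v$ and positive on $\Hilb(C)\setminus\{v\}$. Perturbing a function that exposes the edge $\RR_+v$ shows that $U\ne\emptyset$. The required descent is to $F+\RR_+(\Hilb(C)\setminus\{v\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diameter}]
(a) \emph{The upper bound.} Let $C$ and $C'$ be $d$-cones, and let $(F,u)$ be an oriented facet of $C$. Apply Lemma \ref{facets}(b) to $C'$, with a form $u'$ not proportional to $u$ and a small $(d-1)$-cone $F'\subset C'\cap\ker u'$ satisfying $F'\cap\ker u=0$. We get a descent $C'\supset C'_1$, where $C'_1$ has the oriented facet $(F',u')$. The sum $K=F+F'$ contains no line, because $F\cap(-F')=0$.

Since $d\ge3$, the open set $\{u>0,\ u'>0\}$ contains an affine line. The sets $K$ and $-K$ meet this line in disjoint proper closed subsets, so they do not cover it. Hence there is a rational point $x\notin K\cup(-K)$ with $u(x)>0$ and $u'(x)>0$. As $K\cap\RR x=0$, some form $\lambda$ vanishes at $x$ and is positive on $K\setminus\{0\}$. Choose a $(d-1)$-cone $G\subset\ker\lambda$ whose generators are so close to $x$ that $u$ and $u'$ are positive on them.

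Now $F+G$ is a $d$-cone with the oriented facets $(F,u)$ and $(G,\lambda)$. Similarly, $G+F'$ has the oriented facets $(G,\lambda)$ and $(F',u')$. By Lemma \ref{facets}(a), consecutive members of
$$
C,\qquad F+G,\qquad G+F',\qquad C_1'
$$
are at most two steps apart. One more step leads to $C'$.

\medskip\noindent\emph{The lower bound.} Let $d\ge11$. We use the lattice of integer vectors with even coordinate sum, which is isomorphic to $\ZZ^d$. The cone $B=\RR_+^d$ has the extremal generators $2\e_i$. The vectors $\e_i+\e_j$ with $i\ne j$ are further elements of $\Hilb(B)$. Let $C$ be generated by the $d$ linearly independent vectors
$$
\e_1+\e_3,\qquad \e_i+\e_{i+1}\quad(1\le i<d).
$$
Any three indices occur in at most seven of these vectors.

Suppose that $C=E_0,E_1,\dots,E_6=-B$ is a path of $d$-cones. To cover shorter paths, we allow equalities and count them as extensions. If the first three steps consist of $a$ extensions, then $b$ descents, and then extensions only, Lemma \ref{elementary} shows that at least $d-a$ extremal generators of $E_a$ are extremal generators of $C$. At least $d-a-b$ of them survive the descents. Only one pattern of three steps is not of this shape. So one of the following holds:
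\begin{enumerate}
\item[$(\alpha)$] $E_3$ contains at least $d-3$ extremal generators of $E_0$;
\item[$(\beta)$] $E_0\supset E_1\subset E_2\supset E_3$.
\end{enumerate}
In case $(\beta)$, the cone $E_2$ contains at least $d-1$ extremal generators of $C$, and at least $d-2$ extremal generators of $E_2$ lie in $E_1\cap E_3$. Thus in both cases $E_3\cap C\ne0$, and some cone $E\supset E_3$ of the path contains at least $d-3\ge8$ extremal generators of $C$.

The same alternative applies to the reversed path. If it gives $(\beta)$, then $E_5$ contains all $-(\e_i+\e_j)$ with $i\ne j$, by Lemma \ref{elementary}. So $E_4$ contains both $-C$ and $E_3$, and hence a line. If it gives $(\alpha)$, then $E_3$ contains $-2\e_i$ for all but at most three indices $i$. One of the eight generators of $C$ in $E$ avoids these indices. Its negative lies in $E_3$, so $E$ contains a line. Both cases are impossible.

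\medskip\noindent(b) A step changes the dimension by at most 1, which gives the lower bound.

Let $\dim C=a\ge2$. Apply Lemma \ref{facets}(b) inside $\RR C$ with $F$ unimodular, and then Lemma \ref{facets}(a). In at most two steps this reaches a unimodular $a$-cone, which is $a$ descents away from $0$. So $C$ is at most $a+2$ steps away from $0$, and this is also true for $a\le1$. On the other hand, $d-a$ root extensions lead from $C$ to a $d$-cone. Therefore cones of dimensions $a$ and $b$ are joined by paths of lengths at most $a+b+4$ and $2d-a-b+7$. These numbers add up to $2d+11$, so one of them is at most $d+5$.

\medskip\noindent(c) By Lemma \ref{elementary}, a step inside $\unim(d)^{\mathrm o}$ changes only one extremal generator. This gives the lower bound.

By a \emph{move} we mean adding to one vector of a basis of $\ZZ^d$ an integer combination of the others. Treating the positive and the negative coefficients separately, a move takes at most two steps in $\unim(d)^{\mathrm o}$.

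Consider two bases of the form $A\cup\{v_1,\dots,v_k\}$ and $A\cup\{v'_1,\dots,v'_k\}$ with $k\ge4$. Choose $j$ so that the coordinate form $\varphi$ of $v'_j$ in the second basis has $\varphi(v_3)\ne0$. As $\varphi$ vanishes on $A$, the numbers $\varphi(v_i)$ have no common prime divisor. Let $t$ be the product of the primes that divide all of $\varphi(v_3),\dots,\varphi(v_k)$ but not $\varphi(v_2)$. After the move $v_2\mapsto v_2+tv_1$, the numbers $\varphi(v_2),\dots,\varphi(v_k)$ have no common prime divisor. So there is $x\in v_1+\ZZ v_2+\dots+\ZZ v_k$ with $\varphi(x)=1$. Replacing $v_1$ by $x$ in the first basis, and $v_j'$ by $x$ in the second, are moves. Thus three moves enlarge $A$ by one vector.

Starting from $A=\emptyset$, we reach $k=3$ after at most $3(d-3)$ moves. After renumbering, the two remaining triples differ modulo $\ZZ A$ by an element of $SL_3(\ZZ)$. Every such element is a product of a bounded number of elementary matrices \cite{Carter}. So $O(1)$ moves make the triples agree modulo $\ZZ A$, and three more make them equal.
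\end{proof}

\end{document}
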